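\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Aut}{\operatorname{Aut}}
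\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mon}{\operatorname{Mon}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\drop}{\operatorname{drop}}

\begin{document}

\title{Monodromy Groups of Hyperelliptic Pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the connected algebraic monodromy group of the pencil of curves $y^2=f(x)-t$ for every complex polynomial $f$, with no hypothesis on its critical points or its decompositions.
The group is a product of symplectic and special linear groups which can be read off from the permutation monodromy of $f$, subject to a single correction caused by the polynomial $x^6(x^6-1)^3$.
We deduce results on Hodge classes and on angle ranks of the Jacobians in these pencils.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

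Let $f\in\CC[x]$ be a polynomial of degree $d\geq 3$, let $\Sigma$ be its set of critical values, and put $S=\CC\setminus\Sigma$.
For $t\in S$, let $C_t$ be the smooth projective curve of genus $g=\lfloor (d-1)/2\rfloor$ given by
\[
y^2=f(x)-t.
\]
We write $\Gamma\subset\Sp_{2g}(\ZZ)$ for the image of $\pi_1(S)$ acting on $V=H^1(C_t,\CC)$, and $G$ for the identity component of the Zariski closure of $\Gamma$.
Two polynomials are \emph{equivalent} if they differ by affine changes of variable in the source and target; this does not affect $G$.
If $f=f_0\circ h$, we call $f_0$ a \emph{left factor} and $h$ a \emph{right factor} of $f$.

Our problem is to compute $G$ for all $f$.
The answer involves the finite group $\Mon(f)\subset S_d$ which permutes the roots of $f(x)-t$.
A loop around infinity gives a $d$-cycle in $\Mon(f)$, whose eigenlines in $\CC^d$ are indexed by $\ZZ/d\ZZ$.
Each irreducible constituent of $\CC^d$ is a sum of some of these lines.

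\begin{definition}
The \emph{basic sets} of $f$ are the subsets of $\ZZ/d\ZZ$ which index the irreducible constituents of $\CC^d$ under $\Mon(f)$.
For a basic set $B$, we put $B^*=\{a\in B: 2a\neq 0\}$ and $n_B=\#B^*$.
\end{definition}

The basic sets partition $\ZZ/d\ZZ$ and are permuted by $B\mapsto -B$.
For $f=x^d$ they are the singletons, for the Chebyshev polynomial $T_d$ they are the sets $\{\pm a\}$, and for doubly transitive $\Mon(f)$ they are $\{0\}$ and its complement.
Proposition~\ref{P:shape} describes them in general.

\begin{remark}[Monodromy and periods]
The curves $C_t$ are the energy levels of a particle in a polynomial potential.
The group $G$ is the connected differential Galois group of their Picard--Fuchs system.
Thus $\dim G$ is the transcendence degree over $\CC(t)$ of the field generated by the periods of the first and second kind.
\end{remark}

The group $G$ is known in a number of cases.
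If $f$ has $d-1$ distinct critical values, then $G=\Sp_{2g}$ by A'Campo \cite{ACampo}.
The same conclusion follows from a theorem of Zarhin \cite{Zarhin} when $d$ is large and $\Mon(f)$ is alternating or symmetric.
By M\"uller's list of primitive monodromy groups \cite{Muller}, which rests on the classification of finite simple groups, this covers the indecomposable polynomials of large degree other than powers and Chebyshev polynomials.
Chebyshev polynomials give Jacobians with real multiplication \cite{TTV}, and the hypergeometric cases fall under the work of Beukers and Heckman \cite{BH}.

For arbitrary $f$, the action of $\Gamma$ has been studied in connection with the infinitesimal Hilbert sixteenth problem.
Christopher and Marde\v{s}i\'c \cite{CM} determined when the orbit of a Morse vanishing cycle spans the homology, and Gavrilov and Pakovich \cite{GP} studied the identical vanishing of the corresponding integrals; see also \cite{Lopez}.
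These results concern invariant subspaces, that is, linear relations among periods.
To our knowledge the group itself had not been determined.
One obstacle is that when critical points are degenerate or share critical values, no local monodromy need have a power which is a transvection.

We get around this by working at $t=\infty$, where after a base change the pencil has the smooth fiber $y^2=x^d+1$.
The leading term of the period map at this fiber belongs to the Lie algebra of $G$.
We show that each of its nonzero singular values in the Hodge metric has multiplicity at most $2$.
This splits it into elements of rank at most $2$ which still lie in the Lie algebra, and leads to the following.

\begin{theorem}[Classification]\label{T:main}
As a representation of $\Gamma$, the space $V$ is the direct sum of irreducible subspaces $V_B$ of dimension $n_B$, indexed by the basic sets with $n_B>0$, and $V_{-B}$ is dual to $V_B$.
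We have
\[
G=\prod_{\{B,-B\}}G_B,\qquad
G_B=\begin{cases}\Sp(V_B)&\text{if }B=-B,\\ \SL(V_B)&\text{if }B\neq -B,\end{cases}
\]
with one exception.
If $f$ has a left factor equivalent to $x^6(x^6-1)^3$, then $B=\frac{d}{24}\{1,7,13,19\}$ is a basic set, and $G_B$ is $\Sp_4$ rather than $\SL_4$.
\end{theorem}

The proof does not use the classification of finite simple groups.
For indecomposable polynomials it gives a statement valid in all degrees, including those in which sporadic permutation groups occur.

\begin{corollary}[Generalized A'Campo]\label{C:indec}
If $f$ is indecomposable and is not equivalent to $x^d$ or $T_d$, then $\Gamma$ is Zariski dense in $\Sp_{2g}$.
\end{corollary}

We say that $f$ has \emph{real type} if no left factor of $f$ is equivalent to a polynomial in $x^k$ with $k\geq 3$.
Recall that the \emph{angle rank} of an abelian variety over a finite field is the rank of the group generated by the ratios $\alpha/\overline{\alpha}$, where $\alpha$ runs over its Frobenius eigenvalues.

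\begin{corollary}[Hodge classes and angle ranks]\label{C:real}
Suppose that $f$ has real type.
\begin{enumerate}
\item[(a)] For $t$ outside a countable set, the Hodge classes on every power of the Jacobian of $C_t$ are generated by divisor classes.
\item[(b)] Suppose also that $f\in\ZZ[x]$, and fix a sufficiently large prime $p$.
As $q\to\infty$ through powers of $p$ congruent to $1$ modulo $d$, the proportion of $t\in\FF_q$ for which the Jacobian of $C_t$ has angle rank $g$ tends to $1$.
\end{enumerate}
\end{corollary}

We do not address whether $\Gamma$ is arithmetic.

\section{Background and notation}

A polynomial is \emph{normalized} if it is monic, has constant term zero, and has roots summing to zero.
Every polynomial is equivalent to a normalized one, and from now on $f$ is normalized.
We put $\zeta=e^{2\pi i/d}$.
We choose loops $\gamma_\lambda$ around the points $\lambda\in\Sigma$ which generate $\pi_1(S)$ and whose product $\gamma_\infty$ is a large circle.
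For a linear operator $\gamma$, we write $\drop(\gamma)$ for the rank of $\gamma-1$.

\begin{lemma}\label{L:blocks}
Suppose that a representation of $\pi_1(S)$ is a direct sum of $m$ subspaces of dimension $b$ which are permuted transitively, and that $\gamma_\infty$ stabilizes each of them.
Then $\sum_\lambda\drop(\gamma_\lambda)\geq b(2m-2)$.
\end{lemma}
\begin{proof}
If $\gamma_\lambda$ has $c_\lambda$ cycles on the set of subspaces, then its fixed space has dimension at most $bc_\lambda$.
The Riemann--Hurwitz formula gives $\sum_\lambda(m-c_\lambda)\geq 2m-2$.
\end{proof}

\subsection{Basic sets}

Let $\cF$ be the local system on $S$ of functions on the fibers of $f$.
Near infinity, $z=f(x)^{1/d}=x+O(1/x)$ is a coordinate, and we give the index $a$ to the eigenline spanned by $z^a$.
Thus $\cF=\bigoplus_B\cF_B$.
Write $B_1$ for the basic set containing $1$.

On $\cF$ we have $\sum_\lambda\drop(\gamma_\lambda)=\deg f'=d-1$.
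For $B\neq\{0\}$ the summand $\cF_B$ has no invariants, so it contributes at least $\#B$.
Hence
\begin{equation}\label{E:drop}
\sum_{\lambda\in\Sigma}\drop(\gamma_\lambda\mid\cF_B)=\#B\qquad(B\neq\{0\}).
\end{equation}

The commutant of $\Mon(f)$ is spanned by the projectors $\Pi_B$, whose $(l,l')$ entries are $\frac1d\sum_{a\in B}\zeta^{a(l-l')}$.
It is closed under entrywise multiplication.
Therefore the indicator functions $1_B$ span a ring under convolution; that is, the basic sets form a \emph{Schur ring}.
Call a subgroup of $\ZZ/d\ZZ$ \emph{closed} if it is a union of basic sets.
The subgroup generated by a union of basic sets is closed.
We use three more facts.
\begin{enumerate}
\item[(S1)] Multiplication by a unit of $\ZZ/d\ZZ$ permutes the basic sets, because $\cF$ is defined over $\QQ$.
\item[(S2)] For $e\mid d$, the subgroup $e\ZZ/d\ZZ$ is closed if and only if $f=f_0\circ h$ with $\deg h=e$; this is the correspondence between block systems and decompositions.
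The basic sets inside this subgroup are then $e$ times the basic sets of $f_0$.
The reductions modulo $e$ of the basic sets of $f$ are the basic sets of $h$, as one sees by restricting $\Pi_B$ to a diagonal block.
\item[(S3)] Every basic set contains a generator of the subgroup which it generates.
This follows from \cite[Theorem~3.1]{PM}, according to which each irreducible constituent of $\QQ^d$ consists of the vectors constant on the blocks of some block system and orthogonal to those constant on the blocks of strictly coarser systems.
\end{enumerate}
Consequently each nonzero basic set comes from a unit multiple of the set $B_1$ of some left factor.

\begin{lemma}\label{L:power}
For $k\mid d$, we have $B_1\subset 1+k\ZZ$ if and only if $f\in\CC[x^k]$.
\end{lemma}
\begin{proof}
The ``if'' direction follows from (S2).
Conversely, apply $\Pi_{B_1}$ fiberwise to the function $x=z+O(1/z)$.
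The result is holomorphic on $f^{-1}(S)$, is locally bounded on $\CC$, and equals $z+O(1/z)$ near infinity.
It is therefore $x$ itself.
So all exponents in the expansion $x(z)$ lie in $B_1$ modulo $d$.
If these are all $1$ modulo $k$, then $x(\xi z)=\xi x(z)$ whenever $\xi^k=1$, and hence $f(\xi x)=f(x)$.
\end{proof}

We need the structure theorem for Schur rings over cyclic groups, due to Leung and Man \cite{LM} and in the following form to Evdokimov and Ponomarenko \cite[\S6]{EP}.
The subgroup $\{a: B_1+a=B_1\}=e\ZZ/d\ZZ$ is closed.
There is a factorization $e=kn_1\cdots n_r$ into pairwise coprime integers along which the quotient Schur ring on $\ZZ/e\ZZ$ is a tensor product.
The factor on each $\ZZ/n_i\ZZ$ has exactly two basic sets.
The factor on $\ZZ/k\ZZ$ is normal: its basic sets are the orbits of a group $U$ of units, and any permutation of $\ZZ/k\ZZ$ which preserves the $U$-orbit of every difference is affine.

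\begin{proposition}\label{P:shape}
There are pairwise coprime divisors $k,n_1,\dots,n_r$ of $d$, with $n_i\geq 3$, and a subgroup $U\subset\{\pm1\}\subset(\ZZ/k\ZZ)^\times$ such that
\[
B_1=\{a\in\ZZ/d\ZZ: (a\bmod k)\in U,\ n_i\nmid a\text{ for all }i\}.
\]
If $B_1\neq -B_1$, then $U=\{1\}$, $k\geq 3$, $f\in\CC[x^k]$, and $n_i>k$ for all $i$.
\end{proposition}
\begin{proof}
The structure theorem gives the formula for some $U$.
We show that $U\subset\{\pm1\}$; after that, a factor $n_i=2$ can be absorbed into $k$.

Suppose that $\#U\geq2$, and let $h$ be a right factor of degree $k$.
By counting dimensions, the entries of its projectors span all $U$-invariant functions of $l-l'$.
So $\Mon(h)$ preserves the $U$-orbits of differences, and therefore consists of affine maps.
It thus permutes the eigenlines indexed by $U$.
By Lemma~\ref{L:blocks} and \eqref{E:drop}, we have $2\#U-2\leq\#U$, so $U=\{1,u\}$.
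On this two-dimensional constituent, at least two of the $\gamma_\lambda$ interchange the eigenlines, and the drops sum to $2$.
So exactly two of them act nontrivially, each with eigenvalues $1,-1$.
Then $\gamma_\infty$ has determinant $1$, which means that $u=-1$.

If $B_1\neq-B_1$, then $U=\{1\}$ and $k\geq3$, and Lemma~\ref{L:power} gives $f\in\CC[x^k]$.
Up to an additive constant, a monic right factor of degree $n_i$ is the polynomial part of $f^{n_i/d}\in x^{n_i}\CC[[x^{-k}]]$.
If $n_i\leq k$, it is therefore equivalent to $x^{n_i}$.
This is impossible, since it has only two basic sets and $n_i\geq3$.
\end{proof}

\subsection{The monodromy action on cohomology}

Let $\cL_t$ be the rank one local system of $\sqrt{w-t}$ on the $w$-line.
Pushing forward along $(x,y)\mapsto f(x)$ identifies $H^1(C_t,\CC)$ with the parabolic cohomology of $\cF\otimes\cL_t$.
As $t$ varies, this is the direct sum of the middle convolutions $\cH_B$ of the $\cF_B$ with the quadratic character.

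Katz's theorems on middle convolution \cite[Chapters 2, 3 and 6]{KatzRLS}, also proved in \cite{DR}, give the following in our situation.
The rank is computed using \eqref{E:drop}, and the cases with $\#B=1$ are elementary.

\begin{proposition}[Katz]\label{P:katz}
The local system $\cH_B$ has rank $n_B$.
If $n_B>0$, then it is irreducible and its local monodromy is as follows.
\begin{enumerate}
\item[(a)] The eigenvalues of $\gamma_\infty$ are the numbers $-\xi$, where $\xi$ runs over its eigenvalues on $\cF_B$ other than $-1$.
\item[(b)] For $\lambda\in\Sigma$, each eigenvalue $\xi\neq\pm1$ of $\gamma_\lambda$ on $\cF_B$ contributes a Jordan block of size $1$ with eigenvalue $-\xi$.
Each eigenvalue $-1$ contributes a unipotent Jordan block of size $2$.
All remaining blocks are trivial.
\end{enumerate}
\end{proposition}

In particular, on $\cH_B$,
\begin{equation}\label{E:local}
\sum_{\lambda\in\Sigma}\drop(\gamma_\lambda)\leq n_B+1,\qquad\text{and no $\gamma_\lambda$ has the eigenvalue $-1$.}
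\end{equation}

\subsection{Elements of small rank}

\begin{lemma}\label{L:lie}
Let $\fh\subset\End(W)$ be a semisimple complex Lie algebra acting irreducibly.
\begin{enumerate}
\item[(a)] If $\fh$ contains a nilpotent element of rank $1$, then $\fh$ is $\fsl(W)$, or is $\fsp(W)$ for some symplectic form.
\item[(b)] If $\fh\subset\fsp(W)$ contains a nonzero element of rank at most $2$, then $\fh=\fsp(W)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is classical; see the pseudoreflection theorem in \cite[Chapter~1]{KatzESDE}.
For (b), the elements of rank at most $2$ form a nonempty closed invariant subset of $\PP(\fh)$.
This subset contains a point $[N]$ fixed by a Borel subgroup.
Under $\fsp(W)\cong\operatorname{Sym}^2W$ we have $N=vw$ for some $v,w\in W$.
Being connected, the Borel subgroup stabilizes both $\CC v$ and $\CC w$.
An irreducible representation has only one such line.
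So $N$ is a square, hence nilpotent of rank $1$, and (a) applies.
\end{proof}

\section{The method of singular values}

\subsection{The fiber at infinity}

Consider the curves
\[
Z_s\colon y^2=s^df(x/s)+1.
\]
They form a smooth family over a Zariski open set containing $s=0$.
For $t=-w^{-2d}$ and $s=w^2$, the map $(x,y)\mapsto(w^2x,w^dy)$ identifies $C_t$ with $Z_s$.
The two families therefore have the same connected monodromy group, and we may take $V=H^1(Z_0,\CC)$.

Let $V_a$ be the $\zeta^a$-eigenspace of the automorphism $x\mapsto\zeta x$ of $Z_0$.
It is a line if $2a\neq0$ in $\ZZ/d\ZZ$, and is zero otherwise.
For $0<a<d/2$ it is spanned by the holomorphic form $\omega_a=x^{a-1}dx/y$.
Thus
\[
V^{1,0}=\bigoplus_{0<a<d/2}V_a,\qquad V^{0,1}=\bigoplus_{d/2<a<d}V_a.
\]
The $V_a$ are orthogonal for the Hodge metric, and the cup product pairs $V_a$ with $V_{-a}$.

Up to inversion, $\gamma_\infty$ acts through $(x,y)\mapsto(\zeta x,-y)$, so its eigenlines are the $V_a$.
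By Proposition~\ref{P:katz}, the spaces $V_B=\bigoplus_{a\in B^*}V_a$ are the fibers of the $\cH_B$, up to a harmless interchange of $B$ and $-B$.
This proves the first assertion of Theorem~\ref{T:main}.

Let $\fg$ be the Lie algebra of $G$ over $\CC$.
It is defined over $\QQ$, while $\Aut(\CC)$ permutes the $V_a$ through all the maps $a\mapsto ua$ with $u$ a unit.
We call the resulting transport of statements from $B$ to $uB$ \emph{Galois conjugation}.

For small $s$, let $P_s\in\End(V)$ be the projector onto $H^{1,0}(Z_s)$ along $H^{0,1}(Z_s)$.
The following is standard.

\begin{lemma}\label{L:hodge}
The Lie algebra $\fg$ is semisimple, is normalized by $P_0$, and contains $P_s-P_0$.
It is stable under taking adjoints for the Hodge metric of $Z_0$.
No nonzero ideal of $\fg$ defined over $\QQ$ commutes with $P_0$.
\end{lemma}
\begin{proof}
By \cite[4.2.9]{Deligne}, $G$ is semisimple.
Hence $\fg$ is the annihilator of the $G$-invariant tensors.
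By the theorem of the fixed part \cite[4.1.2]{Deligne}, applied on a finite cover, these tensors form constant sub-Hodge structures.
So $P_s$, acting as a derivation, preserves them and acts on them independently of $s$.
This gives $[P_0,\fg]\subset\fg$ and $P_s-P_0\in\fg$.
The adjoint of $N\in\fsp(V)$ is $-J\overline{N}J^{-1}$, where $J$ is the Weil operator, so $\fg$ is stable under adjoints.

A rational ideal commuting with $P_0$ has compact real form.
A finite index subgroup of $\Gamma$ acts on this ideal through a compact group while preserving a lattice, hence through a finite group.
By Zariski density the ideal is zero.
\end{proof}

Write $\fg=\fg^-\oplus\fg^0\oplus\fg^+$ for the decomposition under $\ad P_0$, with $\fg^-\subset\Hom(V^{1,0},V^{0,1})$.

\subsection{The leading term of the period map}

Until \S\ref{S:reduction} we assume that $f\neq x^d$, and write
\[
f=x^d+cx^{d-j}+(\text{terms of lower degree}),\qquad c\neq0,\quad 2\leq j\leq d-1.
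\]
Put
\[
I(f)=\{a\in\ZZ: 0<a<d/2,\ 0<j-a<d/2\}.
\]

\begin{proposition}\label{P:singular}
Let $a\in I(f)$ and $a'=j-a$.
Then $\fg^-$ contains an element which maps $V_a$ onto $V_{-a'}$, maps $V_{a'}$ onto $V_{-a}$, and kills all the other eigenlines.
\end{proposition}
\begin{proof}
For $0<a<d/2$, integration over fixed cycles shows that the class of $x^{a-1}dx/y$ on $Z_s$ is
\[
\omega_a-\tfrac{c}{2}s^j\theta_a+O(s^{j+1}),\qquad \theta_a=x^{a+d-j-1}\,dx/y^3.
\]
The class of $\theta_a$ lies in $V_{a-j}$, which is a line in $V^{0,1}$ exactly when $a\in I(f)$.
So $H^{1,0}(Z_s)$ is the graph of $s^jE+O(s^{j+1})$, where $E\colon V^{1,0}\to V^{0,1}$ sends $\omega_a$ to $-\frac c2\theta_a$ for $a\in I(f)$ and to zero otherwise.
The component of $P_s-P_0$ in $\fg^-$ is $s^jE+O(|s|^{j+1})$.
Hence $E\in\fg^-$.

Fix $a\in I(f)$.
The poles of $\theta_a$ are the $d$ points with $x^d=-1$.
At these points $y$ is a local coordinate, $x$ is an even function of $y$, and
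\[
\theta_a=\tfrac2d\,x^{-a'}\,dy/y^2,\qquad \omega_{a'}=\tfrac2d\,x^{a'-d}\,dy.
\]
At each of them, the product of $\theta_a$ with a primitive of $\omega_{a'}$ has residue $-4/d^2$.
So the cup product of $E\omega_a$ and $\omega_{a'}$ has absolute value $4\pi|c|/d$.

On the other hand, the substitution $w=x^d$ gives
\[
\|\omega_a\|^2=i\int_{Z_0}\omega_a\wedge\overline{\omega}_a=\frac4d\,\nu(a/d),\qquad
\nu(\alpha)=\int_{\CC}\frac{|w|^{2\alpha-2}}{|1+w|}\,dA(w)\quad(0<\alpha<\tfrac12).
\]
Since $E\omega_a$ is a multiple of $\overline{\omega}_{a'}$, the eigenvalue of $E^*E$ on $V_a$ is
\[
\frac{\|E\omega_a\|^2}{\|\omega_a\|^2}=\frac{\pi^2|c|^2}{\nu(a/d)\,\nu((j-a)/d)}.
\]
By H\"older's inequality, $\log\nu$ is strictly convex.
As a function of $a$, the denominator is thus strictly log-convex and symmetric about $j/2$.
It follows that the eigenspace of $E^*E$ containing $V_a$ is exactly $V_a+V_{a'}$.

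For $N\in\Hom(V^{1,0},V^{0,1})$ we have $[[E,E^*],N]=EE^*N+NE^*E$.
By induction, $E(E^*E)^m\in\fg$ for all $m\geq0$.
The projector onto $V_a+V_{a'}$ is a polynomial in $E^*E$, and composing $E$ with it gives the desired element.
\end{proof}

Call a basic set $B$ \emph{isolated} if $\fg$ contains a nilpotent element of rank at most $2$ which is nonzero on $V_B$ and zero on every $V_{B'}$ with $B'\neq\pm B$.
By Proposition~\ref{P:singular} and Galois conjugation, $B$ is isolated as soon as $I(f)$ meets a unit multiple of $B$.

\begin{lemma}\label{L:isolated}
The set $I(f)$ meets a unit multiple of $B_1$, except possibly when $d$ is even and $f$ is $x^d+cx$ or $x^d+cx^2$.
In all cases $B_1$ is isolated.
\end{lemma}
\begin{proof}
If $j-1<d/2$, then $1\in I(f)$.
Otherwise $I(f)$ consists of the integers $a$ with $j-d/2<a<d/2$.
It then contains the unit $(d-1)/2$ if $d$ is odd, the unit $d/2-1$ if $4\mid d$ and $j\leq d-2$, and the unit $d/2-2$ if $d\equiv2\pmod4$ and $j\leq d-3$.
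If $j=d-1$, then $f=x^d+cx$.

There remains the case $d\equiv2\pmod4$, $j=d-2$.
Here $a=d/2-1$ lies in $I(f)$ and $\gcd(a,d)=2$.
By Proposition~\ref{P:shape}, $a$ lies in a unit multiple of $B_1$ unless $k$ is even.
If $k$ is even, then $f$ is even by Lemma~\ref{L:power}, so $f=x^d+cx^2$.

For the two excepted polynomials, some $\gamma_\lambda$ acts on the fiber of $f$ as a transposition.
It has drop $1$ on $\cF$, and it acts nontrivially on $\cF_{B_1}$ because the function $z$ is injective on a fiber.
By Proposition~\ref{P:katz}, it is a transvection on $\cH_{B_1}$ and is trivial on the other summands.
Its logarithm is the required element of $\fg$.
\end{proof}

\subsection{Effect of the grading}

Let $D\in\End(V)$ act on $V_a$ by the integer $a$, for $0<a<d$.
Up to inversion, $\gamma_\infty$ acts as $-\exp(2\pi iD/d)$.

\begin{lemma}\label{L:grading}
The operator $D$ normalizes every simple ideal of $\fg$ which does not commute with $P_0$.
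The element $\gamma_\infty$ acts on $\fg$ by an inner automorphism.
\end{lemma}
\begin{proof}
The eigenvalues of $\ad D$ on $\Hom(V^{1,0},V^{0,1})$ lie strictly between $0$ and $d$.
Its eigenspaces there are thus the same as those of conjugation by $\gamma_\infty$.
So $D$ normalizes $\fg^-$, and likewise $\fg^+$.
These two spaces generate the sum of the simple ideals not commuting with $P_0$.
Derivations of a semisimple Lie algebra are inner, so $D$ normalizes each of these ideals, and $\gamma_\infty$ acts on each by an inner automorphism.
By Lemma~\ref{L:hodge}, every simple ideal of $\fg$ has a conjugate of this kind under $\Aut(\CC)$.
As $\gamma_\infty$ is defined over $\QQ$, the second claim follows.
\end{proof}

\begin{proposition}\label{P:classical}
Let $B=B_1$, and let $\fh$ be the image of $\fg$ in $\End(V_B)$.
If $B=-B$, then $\fh=\fsp(V_B)$.
Otherwise $\fh$ is $\fsl(V_B)$, or is $\fsp(V_B)$ for some symplectic form.
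\end{proposition}
\begin{proof}
Put $n=n_B$.
By Lemma~\ref{L:isolated}, $\fh$ contains a nonzero nilpotent $N$ of rank at most $2$.
If $B\neq-B$, then $N$ has rank $1$, since an element of $\fg$ has the same rank on $V_B$ and on its dual $V_{-B}$.
By Lemma~\ref{L:lie}, it suffices to show that $\fh$ acts irreducibly.

Suppose that some $\gamma_\lambda$ interchanges two complementary subspaces of $V_B$.
Then it is conjugate to $-\gamma_\lambda$, so by \eqref{E:local} it has no fixed vector and has drop $n$.
We use this observation twice.

The group $\Gamma$ transitively permutes the isotypic components of $V_B$ under $\fh$.
Say there are $m$ of them, each of dimension $b$; since $\fh\neq0$ we have $b\geq2$.
By Lemma~\ref{L:grading}, $\gamma_\infty$ stabilizes each one.
Lemma~\ref{L:blocks} and \eqref{E:local} give $b(2m-2)\leq bm+1$, so $m\leq2$.
If $m=2$, then at least two of the $\gamma_\lambda$ interchange the components, so $2n\leq n+1$, which is absurd.
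Hence $V_B$ is a multiple of one irreducible $\fh$-module $W$.

If $V_B\neq W$, then the rank of $N$ forces $B=-B$ and $V_B=W\otimes\CC^2$, with $N$ of rank $1$ on $W$.
As $W$ is self-dual, Lemma~\ref{L:lie} gives $\fh=\fsp(W)$.
The cup product is then the tensor product of the form on $W$ with a nondegenerate symmetric form on $\CC^2$.
So exactly two irreducible $\fh$-submodules of $V_B$ are isotropic.
They are permuted by $\Gamma$, and by irreducibility some $\gamma_\lambda$ interchanges them.
By \eqref{E:local}, the other generators have total drop at most $1$.
A generator of drop $1$ would be a transvection, and its logarithm would be an element of $\fh$ of rank $1$ on $W\otimes\CC^2$, which is impossible.
So $\Gamma$ acts on $V_B$ through a cyclic group, contradicting irreducibility.
\end{proof}

\subsection{The exceptional polynomial}

To decide between the last two alternatives we compare the Galois conjugates of the grading $D$.
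This is the same device by which one finds the Hodge classes on Fermat varieties \cite{Shioda}.

\begin{proposition}\label{P:exception}
Let $B=B_1$.
The following are equivalent.
\begin{enumerate}
\item[(a)] We have $B\neq-B$ and $n_B\geq3$, and $\fg$ preserves a symplectic form on $V_B$.
\item[(b)] The polynomial $f$ is equivalent to $x^6(x^6-1)^3$.
\end{enumerate}
When these hold, $B=\{1,7,13,19\}$.
\end{proposition}
\begin{proof}
Assume (a), so that $n=n_B$ is even and at least $4$.
The form is unique up to a scalar, so $\Gamma$ multiplies it by a character $\mu$.
Considering $\gamma_\infty$, we find $\kappa\in\ZZ/d\ZZ$ such that the form pairs $V_a$ with $V_{\kappa-a}$.
For each unit $u$, Galois conjugation gives an invariant form on $V_{uB}$ which pairs $V_a$ with $V_{u\kappa-a}$.

View $uB$ as a set of integers between $0$ and $d$.
We claim that all pairs have the same sum as integers.
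If $uB$ lies on one side of $d/2$, this follows from the congruence.
If not, then $P_0$ is not scalar on $V_{uB}$, so it does not commute with the simple ideal acting there.
By Lemma~\ref{L:grading}, $D$ normalizes $\fsp(V_{uB})$.
So on $V_{uB}$ it is the sum of a scalar and an element of $\fsp(V_{uB})$, which proves the claim.
In particular, the least element is paired with the greatest:
\begin{equation}\label{E:minmax}
\min(uB)+\max(uB)\equiv u\kappa\pmod d.
\end{equation}

Take $u=1$, with notation as in Proposition~\ref{P:shape}.
Since $n_i>k$, we have $\max B=d+1-k$, so $\kappa=2-k$.
The image of $B$ modulo $n_i$ is the set of nonzero residues, so $B=\kappa-B$ forces $n_i\mid k-2$.
This is impossible, and hence $r=0$.
Thus $B=1+k\ZZ$ and $d=kn$.
For a unit $u=\rho+kv$ with $0<\rho<k$, equation \eqref{E:minmax} reads $2\rho-k\equiv u(2-k)\pmod{kn}$, that is,
\begin{equation}\label{E:cong}
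\rho-1+v(k-2)\equiv0\pmod n.
\end{equation}
Every $\rho$ prime to $k$ occurs here.

If $k$ is odd, then by the Chinese remainder theorem there is a unit with $\rho=1$ and $\gcd(v,n)=2$.
So $n\mid2(k-2)$.
A unit with $\rho=k-2$ has $v$ even, so $n\mid k-3$.
Together these give $n\mid2$, a contradiction.

Hence $k$ is even.
There is now a unit with $\rho=1$ and $\gcd(v,n)=1$, so $n\mid k-2$.
By \eqref{E:cong}, all $\rho\in(0,k)$ prime to $k$ are then congruent modulo $n$.
If $4\mid k$, the values $k/2\pm1$ give $n\mid2$.
If $k\equiv2\pmod4$ and $k\geq10$, the values $k/2+2$ and $k/2+4$ do the same.
We conclude that $k=6$ and $n=4$.

So $f=\phi(x^6)$ for a monic quartic $\phi$ with $\phi(0)=0$.
The system $\cF_B$ is the direct image under $\phi$ of a rank one system on $\CC^\times$ whose monodromy $\eta$ has order $6$.
Since $\kappa=-4$ and $d=24$, the number $\mu(\gamma_\infty)$ has order $6$.
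On $V_B$, each $\gamma$ is conjugate to $\mu(\gamma)\gamma^{-1}$.
By Proposition~\ref{P:katz}, it follows that $\mu(\gamma_\lambda)=1$ whenever $\gamma_\lambda$ has a nontrivial Jordan block, or has $1$ as its only repeated eigenvalue.

For $\lambda\neq0$, the element $\gamma_\lambda$ acts on $\cF_B$ as a permutation of four letters, and one of these two conditions holds.
So $\mu(\gamma_0)$ has order $6$, and neither condition holds for $\gamma_0$.
Let $l$ be the order of $\phi$ at $0$.
The eigenvalues of $\gamma_0$ on $\cF_B$ are the $l$-th roots of $\eta$, together with the $m$-th roots of unity for each nonzero root of $\phi$ of multiplicity $m$.
Thus each such $m$ is odd, and $\phi$ has at most one nonzero root.
As $f\neq x^{24}$, this leaves $(l,m)=(3,1)$ or $(1,3)$.
In the first case, the eigenvalues of $\gamma_0$ on $\cH_B$ are $1$ and three roots of unity of order $9$, whereas $\mu(\gamma_0)$ must be among them.
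So $(l,m)=(1,3)$, which is (b).

Conversely, let $\phi=x(x-1)^3$.
It has one nonzero critical value, at which the monodromy is a transposition.
On the rank $4$ summand of $\cF$ indexed by $1+6\ZZ$, the eigenvalues of $\gamma_0$ are $\eta,1,\eta^2,\eta^4$, and those of $\gamma_\infty$ are the fourth roots of $\eta$.
These sets are disjoint, so this hypergeometric system is irreducible \cite[\S3]{BH}, and $B=\{1,7,13,19\}$.

By Proposition~\ref{P:katz}, $\cH_B$ is hypergeometric as well.
On it the eigenvalues of $\gamma_0$ are $\eta^{-2},\eta^{-1},1,\eta$, and those of $\gamma_\infty$ are the fourth roots of $\eta$.
Both sets are stable under $\xi\mapsto\eta^{-1}\xi^{-1}$.
By Levelt's theorem \cite[Theorem~3.5]{BH}, an irreducible hypergeometric system is determined by these two sets.
So $\cH_B$ is a rank one twist of its dual, and $\fg$ does not act on it as $\fsl_4$.
Now (a) follows from Proposition~\ref{P:classical}.
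\end{proof}

\subsection{Passage to left factors}\label{S:reduction}

Let $f$ again be arbitrary, and let $B$ be a basic set with $n_B\geq2$.
By (S2) and (S3), $V_B$ is a Galois conjugate of the space $V_{B_1}$ attached to some left factor of $f$.
That factor is not equivalent to a power, since $\#B\geq2$.
Propositions~\ref{P:classical} and~\ref{P:exception} thus show that the image of $G$ on $V_B$ is the group $G_B$ of Theorem~\ref{T:main}.
In particular, exactly one simple ideal $\fs_B$ of $\fg$ acts nontrivially on $V_B$.

\begin{lemma}\label{L:distinct}
If $n_B,n_{B'}\geq2$ and $B'\neq\pm B$, then $\fs_B\neq\fs_{B'}$.
\end{lemma}
\begin{proof}
Suppose that $\fs_B=\fs_{B'}$.
Passing to a left factor, we may assume that $B\cup B'$ generates $\ZZ/d\ZZ$.
An element of $\fg$ kills $V_B$ if and only if it kills $V_{B'}$, so neither set is isolated.

Both spaces are standard representations of $\fs_B$.
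After replacing $B'$ by $-B'$ if necessary, they are therefore isomorphic as $\fg$-modules.
The element $\gamma_\infty$ acts by a scalar on the line $\Hom_\fg(V_B,V_{B'})$, so $B^*$ is a translate of $(B')^*$.

One of the two sets, say $B'$, does not contain $d/2$.
The differences of its elements generate a closed subgroup $K=e\ZZ/d\ZZ$, and $B^*$ lies in one coset of $K$.
The function $1_B*1_K$ is constant on $B$ and is at least $2$ on $B^*$.
Hence all of $B$ lies in that coset.

Write $f=\phi\circ h$ with $\deg h=e$.
By (S2), the images of $B$ and $B'$ modulo $e$ are singleton basic sets of $h$, and they generate $\ZZ/e\ZZ$.
A sum of singleton basic sets is a singleton basic set, so $\Mon(h)$ is abelian and $h$ is equivalent to $x^e$.
We may thus assume that $f=\phi(x^e)$, with $f$ normalized.

The sets $B$ and $B'$ generate $e_1\ZZ/d\ZZ$ and $e_2\ZZ/d\ZZ$ for coprime divisors $e_1,e_2$ of $e$.
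By (S3), Lemma~\ref{L:isolated} and Galois conjugation, neither $e_i$ equals $1$.
By symmetry we may suppose that $e_2\geq3$.
The left factor $f_0=\phi(x^{e/e_1})$ is then normalized.
As $e/e_1\geq3$, it is not one of the two polynomials excepted in Lemma~\ref{L:isolated}.
So $I(f_0)$ meets a unit multiple of $B/e_1$.
Since $f=f_0(x^{e_1})$, we have $e_1I(f_0)\subset I(f)$.
Therefore $I(f)$ meets a unit multiple of $B$, so $B$ is isolated, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The semisimple algebra $\fg$ acts faithfully on $V$ and kills each $V_B$ of dimension $1$.
It is thus the sum of the ideals $\fs_B$.
By Lemma~\ref{L:distinct}, $\fs_B$ acts only on $V_B+V_{-B}$.
Hence $G$ is the product of the groups $G_B$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:indec}]
By Fried's theorem \cite{Fried}, the hypothesis implies that $\Mon(f)$ is doubly transitive.
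So there is just one nonzero basic set.
\end{proof}

\subsection{Hodge classes and angle ranks}

\begin{proof}[Proof of Corollary~\ref{C:real}]
By Proposition~\ref{P:shape} applied to the left factors, every basic set satisfies $B=-B$.
So $G=\prod_B\Sp(V_B)$.
This group contains $\Gamma$ and has rank $g$.

(a) Outside a countable set of $t$, the Hodge group of $C_t$ contains $G$ as a normal subgroup \cite{Andre}.
Being a connected subgroup of $\Sp(V)$, it stabilizes each $V_B$, and so equals $G$.
By the invariant theory of symplectic groups, the $G$-invariants in the exterior algebra of $V^{\oplus m}$ are generated in degree $2$.
These generators are combinations of divisor classes by the Lefschetz $(1,1)$-theorem.

(b) For large $p$, specialization of the tame fundamental group shows that the geometric $\ell$-adic monodromy group in characteristic $p$ is still $G$.
A Frobenius element at infinity conjugates $\gamma_\infty$ to $\gamma_\infty^q$, which has the same action on $V$ because $q$ is odd and $q\equiv1\pmod d$.
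So it stabilizes every $V_a$, and the arithmetic monodromy stabilizes every $V_B$.
The Frobenius elements at points of $\FF_q$, divided by $\sqrt q$, therefore lie in $G$.
By Deligne's theorem \cite[Chapter~9]{KS}, their conjugacy classes become equidistributed in a maximal compact subgroup of $G$.

Let $\beta_1,\dots,\beta_g$ be the ratios $\alpha/\overline{\alpha}$, one for each conjugate pair of eigenvalues.
A product $\prod\beta_i^{e_i}$ is a root of unity exactly when $\sum e_iv(\beta_i)=0$ for all $p$-adic valuations $v$.
This is shown in \cite[Proposition~3.1]{DKZ}, by an argument which does not use simplicity of the abelian variety.
With $v(q)=1$, the numbers $v(\beta_i)$ lie in a finite set depending only on $g$, and so do the orders of the roots of unity involved.
Hence angle rank less than $g$ implies one of finitely many nontrivial relations $\prod\beta_i^{e_i}=1$.
Since $G$ has rank $g$, these relations define a closed set of measure zero.
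\end{proof}

\end{document}
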